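\documentclass[english]{amsart}

\usepackage{babel}
\usepackage{amsmath,amssymb}

\newcommand\sA{{\mathcal A}}
\newcommand\sC{{\mathcal C}}
\newcommand\sE{{\mathcal E}}
\newcommand\sH{{\mathcal H}}
\newcommand\sO{{\mathcal O}}
\newcommand\sU{{\mathcal U}}
\newcommand\sV{{\mathcal V}}
\newcommand\sZ{{\mathcal Z}}
\newcommand\bC{{\mathbb C}}
\newcommand\bP{{\mathbb P}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Chow}{Chow}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Miyaoka's theorem and maximal families of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
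\maketitle
\tableofcontents

\section{Introduction}

The basic link between rational curves and the cotangent bundle is a theorem of Miyaoka [Mi87]:
\vskip .2cm \noindent
{\it if the projective manifold $X$ is not uniruled, then $\Omega^1_X$ is nef on a general complete intersection curve of large degree.}
\vskip .2cm \noindent
For the canonical bundle the choice of curves is immaterial: $K_X$ has non-negative degree on every covering family. The same holds for the determinant of every torsion free quotient of $\Omega^1_X$, see [CP11], [CP19]. Nefness of the restricted bundle is more delicate. By [BDPP13], every projective K3 surface and every Calabi-Yau threefold is covered by curves on which $\Omega^1_X$ is not nef. This was extended to all dimensions by H\"oring-Peternell [HP19], and Gounelas-Ottem [GO20] gave explicit smooth curves of this kind on K3 surfaces.

Since nefness is an open condition, one may hope that such curves are merely special, and that nefness is restored when they are deformed as far as possible. Call an irreducible component of the Chow variety of curves a {\it maximal family} if its general member is irreducible and its members cover $X$. Peternell asked the following [Pe12, 4.1].

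\begin{question} \label{Q}
Suppose that $\Omega^1_X$ fails to be nef on the general member of a maximal family. Must $X$ be uniruled?
\end{question}

The known restriction theorems point towards a positive answer. By a theorem of Hein, used in Dutta-Huybrechts [DH21], the tangent bundle of a K3 surface is semi-stable, hence nef, on a general non-hyperelliptic curve of an ample linear system. In any dimension, the Grauert-M\"ulich theorem of Lehmann-Riedl-Tanimoto [LRT23] controls the Harder-Narasimhan filtration on general curves, up to an error depending on the genus.

We show that the answer is negative in every dimension $n \geq 3$, and that it is so for the most familiar manifolds. A family is {\it $k$-connecting} if its general members join $k$ general points of $X$.

\begin{theorem} \label{main}
Let $X \subset \bP_{n+c}$ be a projective manifold of dimension $n \geq 3$ and codimension $c \geq 1$. Let $r$ be a positive integer with $rc < n$. Fix $k \geq 1$ and $0 < \epsilon < 1$. Then $X$ carries a $k$-connecting maximal family $(C_t)$ with the following property. For general $t$ the curve $C_t$ is smooth, and $T_X \vert C_t$ contains an ample subbundle $\sA_t$ of rank $r$ with
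$$ \mu_{\min}(\sA_t) \geq (1-\epsilon) \deg C_t. $$
\end{theorem}

\begin{corollary}
Every smooth hypersurface of dimension $n \geq 3$, of any degree, carries a maximal family on whose general member $T_X$ has an ample subbundle of rank $n-1$.
\end{corollary}

If $X$ is not uniruled, then $T_X \vert C_t$ has non-positive degree, so no larger rank is possible. The corollary applies to the quintic threefold, and to simply connected manifolds with very ample canonical bundle.

The mechanism does not depend on a projective embedding. Let $\zeta$ be the tautological class on $\bP(\Omega^1_X)$ and let $q(X) = h^1(\sO_X)$.

\begin{theorem} \label{crit}
Let $X$ be a projective manifold with $\dim X \geq 3$ and $q(X) = 0$. Let $\pi: Y \to \bP(\Omega^1_X)$ be a morphism from a projective manifold with $\pi_*\sO_Y = \sO$ and $R^1\pi_*\sO_Y = 0$, for instance a modification or a projective bundle. Assume that
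\begin{enumerate}
\item $\pi^*\zeta$ is not generically nef;
\item no divisor of $Y$ is mapped to a point of $X$.
\end{enumerate}
Then $\Omega^1_X$ fails to be nef on the general member of some maximal family.
\end{theorem}

\begin{theorem} \label{examples}
The conclusion of Theorem \ref{crit} holds in the following cases.
\begin{enumerate}
\item $X$ is a smooth complete intersection in projective space with $\dim X \geq 3$ and $K_X = \sO_X$.
\item $X = X_1 \times X_2$, where $\dim X_1 \geq 2$, $\dim X_2 \geq 1$, $q(X_1) = 0$, and the tautological class on $\bP(\Omega^1_{X_1})$ is not pseudo-effective.
\end{enumerate}
Question \ref{Q} has a negative answer in every dimension $n \geq 3$ and every Kodaira dimension $0 \leq \kappa \leq n$.
\end{theorem}

By [HP19, 1.6], the factor $X_1$ in (2) can be any projective Calabi-Yau or hyperk\"ahler manifold, in the sense of the Beauville-Bogomolov decomposition.
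\vskip .2cm \noindent
Curves carrying a positive subbundle of $T_X$ are easy to find. Polar curves are an example, and the underlying geometry of tangent lines is familiar from the vanishing theorems for symmetric differentials [Sc92], [BO08]. The problem is to make the subbundle survive a general deformation of the curve. This takes two steps.

In section 3 we prove that a sufficiently ample curve on a smooth surface $S$, mapped finitely and birationally onto its image in $X$, deforms only together with $S \to X$. For embedded surfaces this principle is due to Fantechi-Pardini [FP96] and was used by Vakil [Va06]. Our surfaces are not even immersed, so the usual normal bundle argument does not apply. We replace it by a dimension count, in the spirit of the degeneration method of Griffiths-Harris [GH85], and by an argument modelled on Elkik [El78].

In sections 4 and 5 we make a line subbundle of $T_X \vert S$ deform along with $S$. Taking for $S$ a complete intersection in $\bP(\Omega^1_X)$ is not enough, because $S$ could follow a deformation of the vector bundle $\Omega^1_X$. We prevent this by constructing a manifold $G \to \bP(\Omega^1_X)$ which is rigid over $X$. The idea of rigidifying a variety by blowing up is again found in [Va06]. The theorems are deduced in section 6.

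Two cases are not settled here. We do not answer Question \ref{Q} for surfaces. We also do not know whether condition (2) in Theorem \ref{crit} can be dropped; this would cover all Calabi-Yau and hyperk\"ahler manifolds of dimension at least $3$.

\section{Basic definitions}

We work over $\bC$. Manifolds are connected, and $X$ is a projective manifold of dimension $n$.

\begin{definition}
\begin{enumerate}
\item A line bundle $L$ on a projective manifold of dimension $p$ is {\it generically nef} if $L \cdot A_1 \cdot \ldots \cdot A_{p-1} \geq 0$ for all ample $A_i$.
\item An irreducible family $(C_t)_{t \in T}$ of curves in $X$ is {\it $k$-connecting} if for every dense Zariski open set $T^\circ \subset T$ the union of the sets $C_t^k$, $t \in T^\circ$, is Zariski dense in $X^k$.
\end{enumerate}
\end{definition}

\begin{notation}
The variety of tangent directions of $X$ is $Q = \bP(\Omega^1_X)$. We write $\zeta = \sO_Q(1)$ and $\tau = \sO_Q(-1)$. Thus $\tau$ is a line subbundle of the pull-back of $T_X$. Pull-backs of line bundles are often denoted by the same letter.
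\end{notation}

\begin{notation}
Let $\sH(X)$ be the open part of the Hilbert scheme parametrising smooth connected curves in $X$, with its reduced structure. A cycle close to a smooth curve of multiplicity one is locally a graph over that curve. Hence $\sH(X) \to \Chow(X)$ is a homeomorphism onto an open subset; see also [Ko96, I.6]. So an irreducible component of $\sH(X)$ whose curves sweep out a dense subset of $X$ determines a maximal family. All our maximal families arise in this way.
\end{notation}

\begin{remark} \label{sat}
Let $E$ be a vector bundle on a smooth projective curve. Let $L_1 \oplus \ldots \oplus L_r \to E$ be an injective map of sheaves, where the $L_i$ are line bundles, and let $\sA$ be the saturation of its image. Some $L_i$ maps non-trivially to the last Harder-Narasimhan quotient of $\sA$. Hence
$$ \mu_{\min}(\sA) \geq \min_i \deg L_i. $$
In particular $\sA$ is ample if all $L_i$ have positive degree.
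\end{remark}

We shall use the main result of [BDPP13] in the following form.

\begin{theorem} \label{bdpp}
If a line bundle $L$ on a projective manifold $Z$ is not pseudo-effective, then there is a birational morphism $\pi: Y \to Z$ from a projective manifold such that $\pi^*L$ is not generically nef.
\end{theorem}

\section{Curves on a surface}

In this section $n \geq 3$, and $f: S \to X$ is a finite morphism from a smooth projective surface which is birational onto its image $\bar S$. So $f$ is an isomorphism over the smooth locus of $\bar S$. We fix a very ample line bundle $A$ on $S$. Let $U_m \subset \vert mA \vert$ be the open set of smooth curves $C$ such that $f \vert C$ is an embedding.

\begin{lemma} \label{emb}
$U_m$ is not empty.
\end{lemma}

\begin{proof}
The pairs of distinct points of $S$ with the same image form a set of dimension at most $1$. Since $f$ contracts no curve, $df$ vanishes only at finitely many points, so the tangent directions killed by $df$ also form a set of dimension at most $1$. Each such pair or direction imposes two conditions on $\vert mA \vert$. Hence a general member contains none of them.
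\end{proof}

\begin{theorem} \label{surface}
The following holds for all $m \gg 0$. Let $T \subset \sH(X)$ be an irreducible closed subset containing the image of $U_m$. Let $T^\circ \subset T$ be dense and Zariski open, and let $C \in U_m$ be general. Then there are a smooth pointed curve $(\Delta,0)$, a smooth projective morphism $W \to \Delta$, a morphism $F: W \to X$ and a divisor $\sC \subset W$, smooth over $\Delta$, such that
\begin{enumerate}
\item $(W_0, F \vert W_0, \sC_0) \simeq (S,f,C)$;
\item for $t \neq 0$, the map $F$ embeds $\sC_t$, and $F(\sC_t)$ belongs to $T^\circ$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix a very ample line bundle $H$ on $X$, which we use to measure degrees. Put $\delta = \deg \bar S$. The Hilbert function of a subvariety $V \subset X$ is denoted by $h_V$. All constants below are independent of $m$, whereas the degree $mA \cdot f^*H$ of the curves in $T$ tends to infinity with $m$. In particular we may assume that no curve in $T$ lies in $\Sing \bar S$.
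\vskip .2cm \noindent
{\bf (I)} {\it A general curve $C'$ of $T$ lies on a surface of degree at most $\delta$ in $X$.}

We have $h^0(S,kf^*H) = \delta k^2/2 + O(k)$. Choose $k_1$ with
$$ \binom{k_1+3}{3} > h^0(S,k_1f^*H) $$
and put $\delta_1 = k_1^{n-2} \deg X$. The integral surfaces of degree at most $\delta_1$ in $X$ form a bounded family, so they have only finitely many Hilbert functions. Hence there is a number $k_2$ such that
$$ h_V(k_2) > h^0(S,k_2f^*H) $$
for all integral surfaces $V \subset X$ with $\delta < \deg V \leq \delta_1$.

For $m \gg 0$ we have $H^1(S,k_if^*H - mA) = 0$ for $i = 1,2$. Together with semi-continuity this gives
$$ h_{C'}(k_i) \leq h^0(C',k_iH) \leq h^0(C,k_if^*H) \leq h^0(S,k_if^*H). \eqno (*) $$
An integral variety $V$ of dimension at least $3$ satisfies $h_V(k_1) \geq \binom{k_1+3}{3}$. If $V$ contains $C'$, then by $(*)$ some hypersurface of degree $k_1$ contains $C'$ but not $V$. Starting from $X$ and cutting $n-2$ times, we obtain an integral surface $V \supset C'$ of degree at most $\delta_1$.

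Suppose $\deg V > \delta$. Then by $(*)$ some hypersurface of degree $k_2$ contains $C'$ but not $V$. Thus $\deg C' \leq k_2\delta_1$, which is false for $m \gg 0$.
\vskip .2cm \noindent
{\bf (II)} {\it Construction of $W$.}

Let $\sZ$ be the Chow variety of effective $2$-cycles of degree at most $\delta$ in $X$, and let $b = \dim \sZ$. By (I) and the properness of $\sZ$, the incidence set
$$ \{ (C',V) \in T \times \sZ \mid C' \subset {\rm Supp}\, V \} $$
has an irreducible component $I$ mapping onto $T$. Since $U_m \to T$ is injective,
$$ \dim I \geq \dim \vert mA \vert. $$
We may assume $\deg f(C) > \delta^2$. By B\'ezout's inequality, $\bar S$ is then the only cycle in $\sZ$ containing $f(C)$. Hence $(f(C),\bar S) \in I$. Choose a smooth pointed curve and a morphism
$$ \Delta \to I, \quad t \mapsto (C_t,V_t), $$
with $(C_0,V_0) = (f(C),\bar S)$ and $C_t \in T^\circ$ for $t \neq 0$.

This morphism defines a section of $I \times_{\sZ} \Delta \to \Delta$. Let $J$ be the normalization of an irreducible component containing the section. Every component of every fiber of $I \to \sZ$ has dimension at least $\dim I - b$, so the same is true for $J \to \Delta$. After replacing $\Delta$ by a ramified cover, and $J$ by a suitable component of the normalized pull-back, we may assume that the fiber $J_0$ is reduced. Let $J'$ be a component of $J_0$ containing a point over $(f(C),\bar S)$. Then $J'$ is finite over $T$, it parametrises curves in $\bar S$, and
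$$ \dim J' \geq \dim \vert mA \vert - b. \eqno (**) $$

The cycles $V_t$ are the fibers of a $3$-cycle $\sV$ on $X \times \Delta$ all of whose components dominate $\Delta$. As $V_0$ is irreducible of multiplicity one, so is $\sV$. Near a smooth point of $\bar S$, a suitable projection $\sV \to \bC^2 \times \Delta$ is finite of degree one. Therefore $\sV \to \Delta$ is smooth at such a point.

Let $W$ be the normalization of $\sV$, with induced map $F: W \to X$, and put $D = W_0$. The Cartier divisor $D$ is irreducible and generically reduced. It is reduced because $W$ is normal. It is finite and birational over $\bar S$, so its normalization is a map
$$ \nu: S \to D. $$
No curve of $T$ lies in $\Sing \bar S$, so the families of curves over $\Delta$ and over $J$ both lift to $W$. The first of them gives $\sC \subset W$. It remains to show that $D$ is smooth. Then $D = S$, and $W \to \Delta$ is smooth after shrinking $\Delta$.
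\vskip .2cm \noindent
{\bf (III)} {\it $D$ has only finitely many singular points.}

Let $\Gamma \subset S$ be one of the finitely many irreducible curves lying over $\Sing \bar S$. It suffices to find one smooth point of $D$ on $\nu(\Gamma)$.

The curves parametrised by $J'$ lift to curves $B_s \subset S$. Over the normalization of $J'$ these form an algebraic family containing $C$. So they are algebraically equivalent to $mA$. Since $C$ is general, it meets $\Gamma$ transversally in smooth points of $\Gamma$. Hence so does $B_s$ for general $s$.

We claim that some point of $B_s \cap \Gamma$ moves with $s$. Choose $m_0$ such that all line bundles algebraically equivalent to $m_0A$ are spanned. Let $L$ be algebraically equivalent to $mA$. For $m \gg 0$ we have $h^0(L) = h^0(mA)$ by Kodaira vanishing. Moreover $L - (m-m_0)A$ is spanned and $A$ is very ample, so the restriction map
$$ H^0(S,L) \to H^0(\Gamma,L) $$
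has rank at least $m - m_0 + 1$. Therefore the members of $\vert L \vert$ which cut out a prescribed divisor on $\Gamma$ have codimension at least $m - m_0$. If the claim were false, then letting $L$ vary we would get
$$ \dim J' \leq \dim \vert mA \vert + q(S) - (m - m_0). $$
This contradicts $(**)$ as soon as $m > m_0 + q(S) + b$.

Now take $s \in J'$ general and let $p \in B_s \cap \Gamma$ be a moving point. Let $\sC_J \to J$ be the universal curve. Since $J_0$ is reduced, $\sC_J \to \Delta$ is smooth at $(s,p)$. The evaluation map from its fiber over $0$ to $S$ is a submersion at $(s,p)$, because the image of its differential contains the tangent lines of both $B_s$ and $\Gamma$. So there is a germ of a $3$-dimensional submanifold $M \subset \sC_J$ through $(s,p)$, smooth over $\Delta$, such that $M_0 \to (S,p)$ is an isomorphism.

Consider the evaluation map of analytic germs
$$ e: M \to (W,\nu(p)). $$
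We have $e^{-1}(D) = M_0$ and $e \vert M_0 = \nu$. Hence $e$ is finite. The target is normal of dimension $3$, so $e$ is a branched covering. A point of $D$ over the smooth locus of $\bar S$ has at most one preimage, and $e$ is unramified there. Thus $e$ has degree one, and by normality it is an isomorphism. Consequently $D$ is smooth at $\nu(p)$.
\vskip .2cm \noindent
{\bf (IV)} By (III) and Lemma \ref{elkik} below, $D$ is smooth.
\end{proof}

The lemma just used is a variant of Elkik's argument for the deformation of rational singularities [El78].

\begin{lemma} \label{elkik}
Let $W$ be a normal threefold and $D \subset W$ a reduced Cartier divisor with finitely many singular points. Let $\nu: S \to D$ be the normalization. If $S$ is smooth, then so is $D$.
\end{lemma}

\begin{proof}
Notice that $W$ is smooth along $D \setminus \Sing D$. Let $\rho: W' \to W$ be a desingularization which is an isomorphism outside $\Sing W \cup \Sing D$ and such that the strict transform $D'$ of $D$ is smooth. By Grauert-Riemenschneider, $R^1\rho_*\omega_{W'} = 0$. Hence the residue map
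$$ {\rm res}: \rho_*\omega_{W'}(D') \to \rho_*\omega_{D'} = \nu_*\omega_S $$
is surjective. Its source is a subsheaf of the reflexive sheaf $\sO_W(K_W + D)$.

Fix $w \in D$. Choose a generator $\sigma$ of $\omega_S$ near the finite set $\nu^{-1}(w)$ and write $\sigma = {\rm res}(\tilde\sigma)$. Let $Z$ be the zero divisor of $\tilde\sigma$, viewed as a section of $\sO_W(K_W+D)$. Near $w$ we have $Z \cap D \subset \{w\}$. Since $D$ is Cartier, a component of $Z$ through $w$ would meet $D$ at least in a curve. Hence $Z = 0$ near $w$.

So $\tilde\sigma$ generates $\sO_W(K_W+D)$ at $w$, and therefore it generates $\rho_*\omega_{W'}(D')$. The surjectivity of the residue map now says
$$ \sO_{D,w} \cdot \sigma = (\nu_*\sO_S)_w \cdot \sigma. $$
Thus $\nu$ is an isomorphism over $w$.
\end{proof}

\section{Rigid fibrations}

We next use Theorem \ref{surface} to produce maximal families which lift to a given fibration over $X$.

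\begin{definition}
A smooth morphism $G \to X$ of projective manifolds is called {\it rigid} if
$$ H^0(G,T_{G/X}) = H^1(G,T_{G/X}) = 0. $$
\end{definition}

\begin{theorem} \label{lift}
Let $n \geq 3$ and let $G \to X$ be rigid. Let $\pi: P \to G$ be a morphism from a projective manifold of dimension $p$ with $\pi_*\sO_P = \sO_G$ and $R^1\pi_*\sO_P = 0$. Assume that no divisor of $P$ is mapped to a point of $X$. Fix ample line bundles $A_1, \ldots, A_{p-1}$ on $P$, a dense Zariski open set $G^\circ \subset G$, and $k \geq 1$.

Then there is a $k$-connecting maximal family $(C_t)$ in $X$ whose general member is smooth and admits a lift $\lambda_t: C_t \to G$ such that
\begin{enumerate}
\item $\lambda_t(C_t)$ meets $G^\circ$;
\item $\lambda_t(C_t)$ is numerically a positive multiple of $\pi_*(A_1 \cdot \ldots \cdot A_{p-1})$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume the $A_i$ very ample. Let $d \gg 0$ and let $S \subset P$ be the smooth connected surface cut out by general members of $\vert dA_1 \vert, \ldots, \vert dA_{p-2} \vert$. Let $h: S \to G$ and $f: S \to X$ be the induced maps.
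\vskip .2cm \noindent
{\bf (I)} {\it $f$ is finite and birational onto its image.}

Let $Z \subset P$ be closed. Containing a given irreducible variety of positive dimension imposes at least $d+1 > n$ conditions on $\vert dA_i \vert$. The components of the fibers of $Z \to X$ depend on at most $n$ parameters. Hence a general member of $\vert dA_i \vert$ contains no such component of positive dimension. By assumption the fibers of $P \to X$ have dimension at most $p-2$. Applying the observation $p-2$ times, we see that $f$ is finite.

Over the open subset of $X$ where $P \to X$ is smooth, the pairs of distinct points of $P$ in a common fiber form a set of dimension at most $2p-n$. Each pair imposes $2(p-2)$ conditions on $S$. So the pairs contained in $S$ form a set of dimension at most $4-n \leq 1$, and $f$ is generically injective.
\vskip .2cm \noindent
{\bf (II)} {\it We have $H^1(S,h^*T_{G/X}) = 0$.}

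Put $\sE = \pi^*T_{G/X}$. The Leray spectral sequence gives $H^1(P,\sE) = H^1(G,T_{G/X}) = 0$. For $1 \leq j \leq p-2$ and $i_1 < \ldots < i_j \leq p-2$, Serre duality and Serre vanishing give
$$ H^{j+1}(P,\sE(-dA_{i_1} - \ldots - dA_{i_j})) = 0. $$
The claim follows from the Koszul resolution of $\sO_S$.
\vskip .2cm \noindent
{\bf (III)} {\it The family.}

Put $A = A_{p-1} \vert S$. Choose $m$ so large that Theorem \ref{surface} applies and that $H^0(P,mA_{p-1}) \to H^0(S,mA)$ is surjective. Let
$$ \sU \subset \vert dA_1 \vert \times \ldots \times \vert dA_{p-2} \vert \times \vert mA_{p-1} \vert $$
be the open set of tuples cutting out a smooth curve which is embedded by $P \to X$. It is not empty by (\ref{emb}). Let $T$ be an irreducible component of $\sH(X)$ containing the image of $\sU$. Then $T$ contains the image of $U_m$.

We may assume $d,m \geq k$. Then any $k$ distinct points of $P$ impose independent conditions on each of our linear systems. So the tuples of divisors together with $k$ distinct common points form an irreducible variety dominating $P^k$. Hence the curves from $\sU$ join $k$ general points of $X$. The $k$-fold fiber product of the universal curve over $T$ is irreducible, and we have just seen that it dominates $X^k$. Thus $T$ gives a $k$-connecting maximal family.
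\vskip .2cm \noindent
{\bf (IV)} {\it The lifts.}

Let $C \in U_m$ be general. Then $h(C)$ meets $G^\circ$, and its class is $d^{p-2}m \, \pi_*(A_1 \cdot \ldots \cdot A_{p-1})$. Let $T' \subset T$ be the set of curves having a lift to $G$ which lies in this numerical class and meets $G^\circ$. These lifts form a scheme of finite type, so $T'$ is constructible. We have to show that $T'$ is dense.

Suppose it is not. Apply (\ref{surface}) with $T^\circ = T \setminus \overline{T'}$ to obtain $F: W \to X$ and $\sC \subset W$. The morphism $W \times_X G \to \Delta$ is smooth and projective. Its fiber over $0$ contains the graph of $h$, with normal bundle $h^*T_{G/X}$. By (II) the relative Hilbert scheme is smooth over $\Delta$ at this graph [Ko96, I.2]. Small deformations of a graph are graphs. So for $t$ near $0$ the map $h$ deforms to a morphism $h_t: W_t \to G$ over $X$. Restricting $h_t$ to $\sC_t$ shows that $F(\sC_t) \in T'$ for small $t$. This contradicts $F(\sC_t) \in T^\circ$.
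\end{proof}

\section{Tangent directions}

The fibration $Q \to X$ is usually not rigid, since $H^1(Q,T_{Q/X})$ is the space of trace free first order deformations of $T_X$. What distinguishes $T_X$ from its deformations is that it is the normal bundle of the diagonal. We build this property into a larger fibration.

\begin{notation}
Let $n \geq 2$. Let $B$ be the blow-up of $X \times X$ along the diagonal, viewed over $X$ by the first projection. The exceptional divisor is $Q$; let $j: Q \to B$ be the inclusion. We define
$$ G_X \to Q \times_X B $$
to be the blow-up of the graph of $j$. This graph is a section of the smooth morphism $Q \times_X B \to Q$. Hence $G_X \to Q$ is smooth with connected fibers of dimension $n$. We write $G_X^{(r)}$ for the $r$-fold fiber product of $G_X$ over $X$.
\end{notation}

\begin{theorem} \label{rigid}
Assume $n \geq 2$ and $q(X) = 0$. Then $G_X^{(r)} \to X$ is rigid for all $r \geq 1$.
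\end{theorem}

\begin{proof}
(1) Let $Z \subset M$ be projective manifolds, both smooth over $X$, with $Z$ of codimension at least $2$ and with normal bundle $N$. Let $\beta: \tilde M \to M$ be the blow-up of $Z$, with exceptional divisor $E$. There is an exact sequence
$$ 0 \to T_{\tilde M/X} \to \beta^*T_{M/X} \to (\beta \vert E)^*N / \sO_E(E) \to 0. $$
The last two sheaves have direct images $T_{M/X}$ and $N$, and no higher direct images. Therefore $\tilde M \to X$ is rigid provided that
$$ H^i(M,T_{M/X}) \to H^i(Z,N) \quad \text{is bijective for } i = 0,1. \eqno (*) $$
\vskip .2cm \noindent
(2) Take $M = X \times X$ and let $Z$ be the diagonal. Then $T_{M/X} = p_2^*T_X$ and $N = T_X$. Since $q(X) = 0$, the K\"unneth formula gives $(*)$. So $B \to X$ is rigid.
\vskip .2cm \noindent
(3) Now take $M = Q \times_X B$ and let $Z \simeq Q$ be the graph of $j$. Then
$$ T_{M/X} = p_1^*T_{Q/X} \oplus p_2^*T_{B/X}, \qquad N = j^*T_{B/X}, $$
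and the map $T_{M/X} \vert Z \to N$ is $(u,v) \mapsto v - dj(u)$.

Since $p_2$ is a projective bundle, (2) shows that the second summand has no cohomology in degrees $0$ and $1$. The fibers of $p_1$ are blow-ups of $X$ in a point, so $p_{1*}\sO_M = \sO_Q$ and $R^1p_{1*}\sO_M = 0$. Thus, up to sign, the map in $(*)$ is
$$ dj: H^i(Q,T_{Q/X}) \to H^i(Q,j^*T_{B/X}). $$
It comes from the normal bundle sequence
$$ 0 \to T_{Q/X} \to j^*T_{B/X} \to \sO_Q(-1) \to 0. $$
As $\sO_Q(-1)$ has no cohomology at all, $(*)$ holds. So $G_X \to X$ is rigid.
\vskip .2cm \noindent
(4) The relative tangent bundle of $G_X^{(r)}$ over $X$ is the sum of the pull-backs of $T_{G_X/X}$ by the $r$ projections. These projections are smooth, with connected fibers of irregularity $0$. Hence pull-back does not change $H^0$ and $H^1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
Put $P = Y \times_Q G_X$. This is a projective manifold, smooth over $Y$ with fibers of dimension $n$. In particular no divisor of $P$ is mapped to a point of $X$. By flat base change, $P \to G_X$ satisfies the assumptions on direct images in (\ref{lift}).

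Let $e = \dim Y$. Choose ample $L_1, \ldots, L_{e-1}$ on $Y$ with $\zeta \cdot L_1 \cdot \ldots \cdot L_{e-1} < 0$, and an ample $A$ on $P$. For $l \gg 0$ we have on $P$
$$ \zeta \cdot (lL_1 + A) \cdot \ldots \cdot (lL_{e-1} + A) \cdot A^n < 0. $$
So $\zeta$ is not generically nef on $P$. By (\ref{rigid}) and (\ref{lift}) there is a maximal family whose general member has a lift $\lambda_t: C_t \to G_X$ with $\deg \lambda_t^*\zeta < 0$. Since $\lambda_t^*\zeta$ is a quotient of $\Omega^1_X \vert C_t$, this bundle is not nef.
\end{proof}

\section{Polar curves}

It remains to find classes on which $\zeta$ is negative.

\begin{notation} \label{polar}
Let $X \subset \bP_N$ with hyperplane class $H$ and $n \geq 2$. A tangent direction at $x$ spans a line in $\bP_N$. These lines define a rank $2$ subbundle $U \subset \sO_Q^{N+1}$ with an exact sequence
$$ 0 \to \sO_Q(-H) \to U \to \tau(-H) \to 0. $$
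Let $Y = \bP(U^*)$. This $\bP_1$-bundle over $Q$ parametrises a point $x \in X$, a tangent line at $x$, and a point $y$ on that line. Let $H'$ be the pull-back of the hyperplane class by $y$, and let $E \subset Y$ be the divisor $y = x$. The composite $\sO_Y(-H') \to U \to \tau(-H)$ has zero divisor $E$. Hence, in additive notation,
$$ \tau = H - H' + E. $$
\end{notation}

\begin{proposition} \label{pos}
In the situation of (\ref{polar}), let $r \geq 1$ with $r(N-n) < n$, and let $\epsilon > 0$. Let $P$ be the $r$-fold fiber product of $Y \times_Q G_X$ over $X$, and $p = \dim P$. Let $\tau_i$ be the pull-back of $\tau$ from the $i$-th factor. Then there is an ample line bundle $A$ on $P$ such that
$$ \tau_i \cdot A^{p-1} \geq (1-\epsilon) \, H \cdot A^{p-1} \quad \text{for } 1 \leq i \leq r. $$
\end{proposition}

\begin{proof}
Let $\phi = (y_1, \ldots, y_r): P \to (\bP_N)^r$ and $e = \dim \phi(P)$. The image of $P$ in $X \times (\bP_N)^r$ consists of the tuples $(x,y_1,\ldots,y_r)$ with all $y_i$ in the embedded tangent space at $x$. It has dimension
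$$ n + rn > rN \geq e. $$
So the general fiber of $P \to \phi(P)$ has an image of positive dimension in $X$. This image is a polar variety.

Let $H'_i$ and $E_i$ be the pull-backs of $H'$ and $E$ from the $i$-th factor, and put $L = \sum H'_i$. Then $L^{e+1} \equiv 0$, and $L^e$ is numerically a positive multiple of a general fiber of $\phi$. Fix an ample $A_0$ on $P$. By the previous paragraph,
$$ H \cdot L^e \cdot A_0^{p-1-e} > 0. $$
Put $A = lL + A_0$. As a polynomial in $l$, the number $H \cdot A^{p-1}$ has degree $e$ and positive leading coefficient, while $L \cdot A^{p-1}$ has degree less than $e$. So $L \cdot A^{p-1} \leq \epsilon H \cdot A^{p-1}$ for $l \gg 0$. Since $E_i$ is effective and $L - H'_i$ is nef,
$$ \tau_i \cdot A^{p-1} = (H - H'_i + E_i) \cdot A^{p-1} \geq (H - L) \cdot A^{p-1} \geq (1-\epsilon) H \cdot A^{p-1}. $$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
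By Barth's theorem [Ba70], $H^i(\bP_{n+c},\bC) \to H^i(X,\bC)$ is bijective for $i \leq n-c$. Since $c < n$, we get $q(X) = 0$. So $G = G_X^{(r)}$ is rigid over $X$ by (\ref{rigid}).

The manifold $P$ of (\ref{pos}) is a $(\bP_1)^r$-bundle over $G$. It is smooth over $X$, so none of its divisors is mapped to a point. Let $G^\circ \subset G$ be the open set where the $r$ tangent directions are linearly independent; it is not empty since $r < n$. Apply (\ref{lift}) with all $A_i$ equal to the line bundle $A$ of (\ref{pos}).

We obtain a $k$-connecting maximal family $(C_t)$ with smooth general member and lifts $\lambda_t: C_t \to G$. By (\ref{lift})(1), the map
$$ \lambda_t^*\tau_1 \oplus \ldots \oplus \lambda_t^*\tau_r \to T_X \vert C_t $$
is injective as a map of sheaves. By (\ref{lift})(2) and (\ref{pos}), each summand has degree at least $(1-\epsilon)\deg C_t$. By (\ref{sat}), the saturation of the image is the required subbundle $\sA_t$.
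\end{proof}

In higher codimension the same construction gives a criterion in terms of Chern numbers.

\begin{corollary} \label{segre}
Let $n \geq 3$ and $q(X) = 0$. Let $H$ be very ample, and suppose that the Segre number
$$ (\zeta + H)^{2n-1} = \int_X c(T_X(-H))^{-1} $$
is negative. Then $\Omega^1_X$ fails to be nef on the general member of some maximal family.
\end{corollary}

\begin{proof}
We use the manifold $Y$ of (\ref{polar}), which has dimension $2n$. The Chern roots of $U^*$ are $H$ and $H + \zeta$, and $H'$ is the tautological class of $\bP(U^*)$. Pushing forward to $Q$ and using $H^{2n-1} = 0$, we find
$$ \zeta \cdot (H')^{2n-1} = \zeta \cdot \sum_{a+b = 2n-2} H^a (H+\zeta)^b = (H+\zeta)^{2n-1} < 0. $$
The class $H'$ is nef, hence a limit of ample classes. So $\zeta$ is not generically nef on $Y$. As $Y$ is smooth over $X$, Theorem \ref{crit} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{examples}]
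(1) Let $X$ be of type $(d_1, \ldots, d_c)$ with all $d_i \geq 2$. Then $\sum (d_i - 1) = n+1$. If $c < n$, we apply Theorem \ref{main} with $r = 1$. Otherwise the type is $(3,2,\ldots,2)$ with $c = n$, or $(2,\ldots,2)$ with $c = n+1$. The Euler sequence and the normal bundle sequence give
$$ c(T_X(-H))^{-1} = (1-H) \prod_i \bigl(1 + (d_i-1)H\bigr). $$
The coefficient of $H^n$ is $3-2n$ in the first case and $(n+1) - \binom{n+1}{2}$ in the second. Both are negative for $n \geq 3$, so (\ref{segre}) applies.
\vskip .2cm \noindent
(2) Let $Q_1 = \bP(\Omega^1_{X_1})$, with tautological class $\zeta_1$. By (\ref{bdpp}) there is a modification $Y_1 \to Q_1$ on which $\zeta_1$ is not generically nef. Put
$$ G = G_{X_1} \times X_2, \qquad P = (Y_1 \times_{Q_1} G_{X_1}) \times X_2. $$
By (\ref{rigid}) and the K\"unneth formula, $G \to X$ is rigid. The map $P \to G$ is a birational morphism of projective manifolds. All fibers of $P \to X$ have codimension at least $1 + \dim X_2 \geq 2$. As in the proof of Theorem \ref{crit}, $\zeta_1$ is not generically nef on $P$.

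Hence (\ref{lift}) gives a maximal family with lifts $\lambda_t$ such that $\deg \lambda_t^*\zeta_1 < 0$. The pull-back of $\Omega^1_{X_1}$ is a direct summand of $\Omega^1_X$. So $\lambda_t^*\zeta_1$ is a quotient of $\Omega^1_X \vert C_t$, and this bundle is not nef.
\vskip .2cm \noindent
For the last assertion, let $X_1 \subset \bP_3$ be a smooth surface of degree $4$ or $5$. By (\ref{pos}) with $r = 1$, its tautological class is not pseudo-effective. Let $X_2$ be a product of $n-2$ curves of positive genus. Then $X_1 \times X_2$ is not uniruled and (2) applies. By varying the genera we obtain the Kodaira dimensions $0, \ldots, n-2$ in degree $4$, and $2, \ldots, n$ in degree $5$. For $n \geq 3$ these are all values from $0$ to $n$.
\end{proof}

Condition (2) of Theorem \ref{crit} was used only to make the surface $S$ finite over $X$. In view of (\ref{bdpp}) we ask:

\begin{question}
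Let $n \geq 3$ and $q(X) = 0$, and assume that $\zeta$ is not pseudo-effective. Is there always a maximal family on whose general member $\Omega^1_X$ is not nef?
\end{question}

\end{document}
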